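\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\BRW}{\mathrm{BRW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{\mathbf{i}}
\newcommand{\non}{\mathbf{n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Interacting branching random walks and the counting of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller proved that a symmetric supercritical branching random walk on an infinite finitely generated group can still survive when each site holds at most $N$ particles, provided that $N$ is large. We give a short, self-contained proof, in which two counts of pairs of particles replace unimodular networks and invariant percolation. We also obtain his coexistence theorem for competing branching random walks from a first moment bound along a single ray, under a weaker hypothesis that includes the critical case.

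\medskip\noindent
\emph{MSC:} 60J80, 60J10, 60K35.\\
\emph{Keywords:} survival, coexistence, truncated branching random walk, second moment method.
\end{abstract}

\section{Introduction}

This note concerns two branching random walks (BRWs) with interaction on an infinite finitely generated group. In the first, $\BRW_N$, a site can hold at most $N$ particles at a time. M\"uller \cite[Theorem 1.1]{M} showed that if the underlying BRW is symmetric and supercritical, then $\BRW_N$ survives with positive probability once $N$ is large. Our main purpose is to give a simpler proof of this result, which is Theorem~\ref{teo:trunc} below.

In the second model an invasive species kills every particle of a noninvasive species that it meets. By \cite[Theorem 1.2]{M}, the two can coexist if the invasive BRW is weakly surviving and not critical. Theorem~\ref{teo:comp} contains this statement.

For the first model we count the particles whose ancestral line has never been on a crowded site. Crowding is caused by pairs of particles, and sorting these pairs by their last common ancestor shows that the expected count grows by almost the full branching factor in each generation. The same sorting bounds the second moment, and survival follows. This settles the weakly surviving regime. In the strongly surviving regime a standard block argument applies. For the second model it is enough to follow one line of descent.

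\subsection{Motivation}

Truncated BRWs were introduced by Bertacchi and Zucca \cite{BZ} in continuous time and by Zucca \cite{Z} in discrete time. Zucca proved Theorem~\ref{teo:trunc} in the strongly surviving regime, and for some further walks on lattices and regular trees. The weakly surviving regime on a general group was settled by M\"uller \cite{M}, building on \cite{BM}. His proof passes to a unimodular Galton--Watson tree, represents it as a cluster of an invariant percolation \cite{BLS}, and extends a theorem of H\"aggstr\"om \cite{Hag} with the help of the anchored expansion of Galton--Watson trees \cite{CP}. It also needs the transience of the BRW up to and including the critical point \cite{GM}. We use none of these results, and we obtain an explicit value of $N$.

Our tools have earlier sources. The induction in Section~\ref{sec:first} is modelled on Rosenfeld's counting argument for graph colourings \cite{R}, which is close to the power series method for words avoiding a pattern \cite{BG}. Second moment bounds through last common ancestors are classical; see \cite[Chapter 5]{LP}. Section~\ref{sec:strong} is the comparison with oriented percolation of \cite{BZ,Z}, specialized to groups. It is not new, and we include it so that the proof is complete.

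On the competing model, the closest work besides \cite{M} is that of Hutchcroft \cite{Hut}. He proves that the traces of two independent weakly surviving BRWs have finite intersection, even at criticality, and notes that this is easy away from criticality. We only have to keep one ray clear of the invasive particles present at the same time, so neither process needs to be weakly surviving.

\subsection{Structure of the paper}

The remainder of this section defines the models and states the two theorems. Section~\ref{sec:prelim} proves three standard lemmas. Theorem~\ref{teo:trunc} is proved in Section~\ref{sec:trunc} and Theorem~\ref{teo:comp} in Section~\ref{sec:comp}. The appendix concerns a point of definition and is not used in the proofs.

\subsection{Branching random walks}

Let $\Gamma$ be an infinite finitely generated group with identity $o$. A BRW on $\Gamma$ is specified by an offspring distribution $\mu=(\mu_k)_{k\ge0}$ and a step distribution $q$. It starts with one particle, placed at $o$ unless we say otherwise. In each time step every particle is replaced by a $\mu$-distributed number of children, and each child moves according to the kernel $p(x,y)=q(x^{-1}y)$. All these choices are independent.

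We identify particles with the vertices of the ordered family tree, and write $|v|$ for the generation and $S_v$ for the position of $v$. A particle counts as one of its own ancestors. Put
\[
m=\sum_k k\mu_k,\qquad \rho=\limsup_{n\to\infty}p^{(n)}(o,o)^{1/n}.
\]
A particle at $x$ has on average $m^np^{(n)}(x,y)$ descendants at $y$ after $n$ steps. The ranges $m\rho\le1$ and $m\rho>1$ are called the weakly and the strongly surviving regime.

\begin{ass}\label{ass}
We have $m>1$, the distribution $q$ is symmetric, and $\supp q$ generates~$\Gamma$.
\end{ass}

\subsection{Truncated branching random walk}

The process $\BRW_N$, $N\ge1$, evolves like the BRW, with one addition. After each step, at every site with more than $N$ particles, $N$ of them are chosen uniformly and the others are deleted. The process \emph{survives} if it has particles at all times.

\begin{teo}\label{teo:trunc}
Under Assumption~\ref{ass} there is a finite $N_c=N_c(\mu,q)$ such that $\BRW_N$ dies out almost surely for $N\le N_c$ and survives with positive probability for $N>N_c$.
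\end{teo}

\begin{rem}[The definition]\label{rem:def}
Our definition is that of \cite{Z} and agrees with the verbal description in \cite{M}. Read literally, formula (1.1) of \cite{M} defines a variant in which the descendants of deleted particles also compete for the $N$ places. Under the standing assumptions of \cite{M}, Proposition~\ref{prop:weak} proves survival for this variant too, in a range that contains the whole regime $m\rho\le1$ treated there. For $m\rho>1$, \cite{M} quotes Zucca's theorem, which concerns $\BRW_N$ as defined here. This is necessarily the intended reading: the appendix gives an example with $m\rho>1$ in which the variant dies out for every $N$.
\end{rem}

\subsection{Competing branching random walks}

Take two independent BRWs on $\Gamma$, an invasive one with data $(\mu_\inv,q_\inv)$ started at $x\ne o$ and a noninvasive one with data $(\mu_\non,q_\non)$ started at $o$. A noninvasive particle dies without offspring if an invasive particle is at the same site at the same time. There is \emph{coexistence} if, with positive probability, both species have particles at all times.

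\begin{teo}\label{teo:comp}
Let both BRWs satisfy Assumption~\ref{ass}. Suppose, as in \cite{M}, that $q_\inv$ and $q_\non$ have finite support, that $\mu_{\inv,1}>0$ and that $q_\inv(o)>0$. If
\[
m_\inv\,\rho_\inv\,\rho_\non<1,
\]
then there is coexistence for every $x\neq o$.
\end{teo}

Since $\rho_\non\le1$, this includes the case $m_\inv\rho_\inv<1$ of \cite[Theorem 1.2]{M}.

\begin{rem}[Critical and strongly surviving regimes]
By Kesten's theorem \cite{K}, a symmetric irreducible random walk has $\rho<1$ if and only if $\Gamma$ is nonamenable. If $m_\inv\rho_\inv=1$, then $\rho_\inv<1$ and hence $\rho_\non<1$. So Theorem~\ref{teo:comp} covers the critical case, which \cite[Remark 1.5]{M} leaves open on general groups. On every nonamenable group it also gives coexistence for $1/\rho_\inv<m_\inv<1/(\rho_\inv\rho_\non)$ and any $m_\non>1$. Thus two strongly surviving BRWs can coexist whether or not the group is hyperbolic; compare \cite[Remark 1.4]{M}.
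\end{rem}

\section{Preliminaries}\label{sec:prelim}

\begin{lem}\label{lem:rho}
We have $p^{(2n)}(o,o)^{1/2n}\to\rho$, and for all $x\in\Gamma$ and $n\ge0$,
\begin{equation}\label{eq:l2}
\sum_y p^{(n)}(x,y)^2=p^{(2n)}(o,o)\le\rho^{2n}.
\end{equation}
\end{lem}

\begin{proof}
The equality follows from symmetry. The sequence $p^{(2n)}(o,o)$ is positive and supermultiplicative, so $p^{(2n)}(o,o)^{1/2n}$ converges to its supremum. This supremum is $\rho$, because $p^{(n)}(o,o)^2\le p^{(2n)}(o,o)$.
\end{proof}

An \emph{$N$-pruning} of the BRW is a random set $R$ of particles with three properties:
\begin{itemize}
\item $R$ contains the ancestors of each of its members;
\item membership in generation $n$ is decided by the BRW up to time $n$, possibly with the help of independent randomness;
\item at most $N$ members of $R$ are at the same site at the same time.
\end{itemize}

\begin{lem}\label{lem:prune}
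If some $N$-pruning $R$ is infinite with positive probability, then $\BRW_N$ survives with positive probability.
\end{lem}

\begin{proof}
We couple the two so that $\BRW_N$ always has at least as many particles as $R$ at every site. Suppose this holds at time $n$. Match the members of $R$ in generation $n$ with distinct particles of $\BRW_N$ at the same sites. Give matched particles the same number of children and the same steps, and let all others reproduce independently. Then the inequality holds at time $n+1$ before truncation. It still holds afterwards, since $R$ has at most $N$ particles per site.
\end{proof}

The last lemma is the usual contour bound for oriented percolation; see \cite{D}.

\begin{lem}\label{lem:peierls}
Let the sites of $\Z_+^2$ be open or closed independently, each being closed with probability at most $6^{-4}$. Let $C$ be the set of endpoints of up-right paths from the origin on which every site, except possibly the last, is open. Then $\Prob(|C|=\infty)\ge7/8$.
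\end{lem}

\begin{proof}
If $C$ is finite, the edges between $C$ and the infinite component of $\Z^2\setminus C$ are dual to a self-avoiding circuit through $(-\frac12,-\frac12)$, of some length $\ell\ge4$. There are at most $3^\ell$ candidates for this circuit. When it is traversed counterclockwise, half of its steps go up or left. Each such step separates a site of $C$ from its right or upper neighbour outside $C$, so that site is closed. A site accounts for at most two of these steps. Hence the circuit determines at least $\ell/4$ sites that must be closed, and $\Prob(|C|<\infty)\le\sum_{\ell\ge4}3^\ell6^{-\ell}=1/8$.
\end{proof}

\section{Truncated BRW---proof of Theorem \ref{teo:trunc}}\label{sec:trunc}

The process $\BRW_N$ is itself an $N'$-pruning for every $N'\ge N$. By Lemma~\ref{lem:prune}, survival is therefore monotone in $N$, and it suffices to find, for some $N$, an $N$-pruning that is infinite with positive probability.

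We may assume that $\mu$ and $q$ have finite support. Indeed, choose an integer $d$ and a finite symmetric generating set $F\subset\supp q$ with $q(F)\sum_k\min(k,d)\mu_k>1$. Keep only the first $d$ children of each particle, and among these only the ones whose step lies in $F$. What remains is a supercritical BRW with step distribution $q(\,\cdot\mid F)$ and at most $d$ children per particle, and its prunings are prunings of the original BRW.

If $m\rho\le1$, then $m\rho^2<1$. It is therefore enough to treat the two cases $m\rho^2<1$ and $m\rho>1$.

\subsection{Counting pairs: the case $m\rho^2<1$}\label{sec:first}

Consider the BRW without truncation. Call a particle \emph{crowded} if at least $N$ other particles of its generation share its position. Let $A_n$ be the set of particles of generation $n$ with no crowded ancestor. Then $\bigcup_nA_n$ is an $N$-pruning. Write
\[
a_n=\E|A_n|,\qquad \beta=\sum_kk(k-1)\mu_k,
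\]
so that $a_0=1$ and $\beta$ is the expected number of ordered pairs of distinct children of a particle.

\begin{prop}\label{prop:weak}
Let $\mu$ have finite support and let $m\rho^2<1$. Choose $\lambda$ and $N$ with
\[
\max\{\sqrt m,\;m^2\rho^2\}<\lambda<m,\qquad
N\ge\frac{\beta}{(m-\lambda)(1-m^2\rho^2/\lambda)}.
\]
Then, with positive probability, $A_n\ne\emptyset$ for all $n$.
\end{prop}

\begin{proof}
\emph{First moment.} We show by induction on $n$ that
\begin{equation}\label{eq:growth}
a_{n+1}\ge\lambda a_n .
\end{equation}
The difference $ma_n-a_{n+1}$ is the expected number of crowded children of members of $A_n$. Each such child $v$ gives at least $N$ ordered pairs $(v,w)$ of distinct particles of generation $n+1$ with $S_v=S_w$. The last common ancestor of $v$ and $w$ belongs to $A_{n-k}$ for some $0\le k\le n$.

Condition on the BRW up to time $n-k$, which determines $A_{n-k}$, and fix $u\in A_{n-k}$. The expected number of ordered pairs in generation $n+1$ that share a site and have last common ancestor $u$ is
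\[
\beta\sum_y\bigl(m^kp^{(k+1)}(S_u,y)\bigr)^2\le\beta(m\rho)^{2k},
\]
by \eqref{eq:l2}. The induction hypothesis, which is empty for $n=0$, gives $a_{n-k}\le\lambda^{-k}a_n$. Therefore
\[
ma_n-a_{n+1}\le\frac\beta N\sum_{k=0}^n(m\rho)^{2k}a_{n-k}
\le\frac{\beta a_n}N\sum_{k\ge0}\Bigl(\frac{m^2\rho^2}\lambda\Bigr)^k\le(m-\lambda)a_n,
\]
which is \eqref{eq:growth}.

\emph{Second moment.} Two distinct members $v,w$ of $A_n$ descend from distinct children $v',w'$ of a particle of some generation $j<n$. Ignoring other particles can only reduce crowding. So $v$ belongs to the set $A_{n-j-1}$ of the BRW formed by the descendants of $v'$ alone, and likewise for $w$ and $w'$. Given the process up to time $j+1$, these two BRWs are independent translates of the original one. The expected number of choices for $(v',w')$ is $\beta m^j$. Hence, by \eqref{eq:growth},
\[
\E\bigl[|A_n|(|A_n|-1)\bigr]\le\sum_{j=0}^{n-1}\beta m^ja_{n-j-1}^2
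\le\beta a_n^2\sum_{j\ge0}\frac{m^j}{\lambda^{2j+2}}=\frac{\beta a_n^2}{\lambda^2-m}.
\]
Since $a_n\ge1$, the Cauchy--Schwarz inequality yields
\[
\Prob(A_n\ne\emptyset)\ge\frac{a_n^2}{\E[|A_n|^2]}\ge\Bigl(1+\frac\beta{\lambda^2-m}\Bigr)^{-1}.
\]
The events on the left decrease in $n$, so the same bound holds for their intersection.
\end{proof}

\begin{rem}
For finitely supported $\mu$ and $m\rho\le1$, the proposition gives
\[
N_c\le\frac{\beta\lambda}{(m-\lambda)(\lambda-1)}\qquad\text{for every }\lambda\in(\sqrt m,m).
\]
This bound depends neither on the group nor on the walk.
\end{rem}

\subsection{Blocks: the case $m\rho>1$}\label{sec:strong}

Let $G$ be the Cayley graph defined by $\supp q$, and let $c$ be the smallest positive value of $q$. Take an infinite self-avoiding path in $G$ from $o$, and let $y_0=o,y_1,y_2,\dots$ be its vertices of even index. For even $L\ge2$ and $y\in\{y_i,y_{i+1}\}$ we have $p^{(L)}(y_i,y)\ge c^2p^{(L-2)}(o,o)$. By Lemma~\ref{lem:rho} we can therefore fix $L$ such that
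\begin{equation}\label{eq:two}
m^Lp^{(L)}(y_i,y)\ge2\qquad\text{for all }i\ge0\text{ and }y\in\{y_i,y_{i+1}\}.
\end{equation}
A \emph{colony} at $y_i$ is a group of $K$ particles at $y_i$. It \emph{succeeds} if, $L$ steps later, it has at least $K$ descendants at each of $y_i$ and $y_{i+1}$. Each of these two numbers has mean at least $2K$ and variance at most $Kd^{2L}$. By Chebyshev's inequality a colony fails with probability at most $2d^{2L}/K$. Fix $K$ so that this is at most $6^{-4}$.

At each time $t_n=(K+n)L$, $n\ge0$, keep one colony at every $y_i$ that holds at least $K$ particles, and delete all other particles. Delete nothing at other times. Up to time $t_0$ there are at most $d^{KL}$ particles. Afterwards a site holds at most $Kd^L|B|$ particles, where $B$ is a ball of radius $L$ in $G$. So this is an $N$-pruning with $N=d^{KL}+Kd^L|B|$.

By \eqref{eq:two}, the expected number of particles at $o$ at time $t_0$ is at least $2^K\ge K$. Hence there is a colony at $y_0$ at time $t_0$ with positive probability. To generate the process after time $t_0$, attach to each $(a,b)\in\Z_+^2$ an independent $L$-step evolution of a colony at $y_a$, to be used if such a colony exists at time $t_{a+b}$. Call $(a,b)$ open if this evolution succeeds. If there is a colony at $y_0$ at time $t_0$, then by induction there is one at $y_a$ at time $t_{a+b}$ for every $(a,b)$ in the set $C$ of Lemma~\ref{lem:peierls}. Thus the pruning is infinite with positive probability. This completes the proof of Theorem~\ref{teo:trunc}.\qed

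\section{Competing BRWs---proof of Theorem \ref{teo:comp}}\label{sec:comp}

Put $\theta=m_\inv\rho_\inv\rho_\non<1$, and let $\dist$ be the word metric of $\supp q_\inv\cup\supp q_\non$. Let $s>0$ be the survival probability of the invasive BRW, and choose $r$ with $\sum_{k\ge r}\theta^k<s$.

\subsection{Distant starting points}\label{sec:far}

Suppose first that the invasive BRW starts at $x$ and the noninvasive one at a point $y$ with $\dist(x,y)\ge2r$. Condition on the event, of positive probability, that the noninvasive family tree is infinite before any killing. The positions $Y_0,Y_1,\dots$ along its leftmost infinite ray form a random walk with step distribution $q_\non$, independent of the invasive BRW. By the Cauchy--Schwarz inequality and \eqref{eq:l2}, the expected number of invasive particles at $Y_k$ at time $k$ is
\[
m_\inv^k\sum_zp_\inv^{(k)}(x,z)\,p_\non^{(k)}(y,z)\le m_\inv^k\rho_\inv^k\rho_\non^k=\theta^k,
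\]
and it vanishes for $k<r$. So, with conditional probability at least $s-\sum_{k\ge r}\theta^k>0$, the invasive BRW survives and no particle on the ray is killed.

\subsection{Arbitrary starting points}

Now let the two processes start at $x\ne o$ and at $o$. For every $\ell$, the Cayley graph defined by $\supp q_\non$ contains a geodesic of length $2\ell$, which we translate so that its midpoint is $o$. One of its two halves avoids $x$. For large $\ell$, the endpoint $y$ of that half lies outside the finite set $\{z:\dist(x,z)<2r\}$.

With positive probability, during the first $\ell$ steps the invasive population consists of a single particle that stays at $x$, while some noninvasive line of descent follows this half from $o$ to $y$. Noninvasive particles do not affect one another, so the Markov property at time $\ell$ and Section~\ref{sec:far} give coexistence.\qed

\appendix
\section{The variant in which deleted lines compete}

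We justify the claims of Remark~\ref{rem:def}. Run the whole BRW. At each site and time, order all particles present uniformly at random and select the first $N$. Call a particle \emph{retained} if all its ancestors are selected. Survival of the retained particles is monotone in $N$. Every member of $A_n$ is retained, so Proposition~\ref{prop:weak} applies to this variant.

Now let $\Gamma=\Z$, let $q$ be uniform on $\{-1,0,1\}$ and let $\mu_1=\mu_5=1/2$, so that $m=3$ and $\rho=1$. Fix any $N$. We show that the probability of a retained particle in generation $n$ tends to $0$.

\emph{The outer region.} Fix a trajectory of length $n$. At any time at most $N$ retained particles have followed it, and with conditional probability at least $(2/3)^{5N}$ none of their children takes its next step. So a retained particle follows it to the end with probability at most $e^{-\alpha n}$, where $\alpha=\alpha(N)>0$. At most $2\sum_{j\le\delta n}\binom nj2^j$ trajectories end outside $I_n=[-(1-\delta)n,(1-\delta)n]$. Fix $\delta\in(0,1)$ so small that this number is at most $e^{\alpha n/2}$ for large $n$. Then, with probability tending to $1$, no retained particle of generation $n$ lies outside $I_n$.

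\emph{The inner region.} We claim that, with probability tending to $1$, every site of $I_n$ carries at least $n^2$ particles of the whole BRW at time $n$. This suffices: the retained particles of generation $n-1$ have at most $5N(2n-1)$ children, and on this event each child in $I_n$ is selected with conditional probability at most $N/n^2$.

To prove the claim, fix an integer $L\ge3/\delta$. For $|y|<L$, a particle has on average at least $2$ descendants at displacement $y$ after $L$ steps, since this mean equals the number of trajectories. Every $z$ with $|z|\le k(L-1)$ is a sum of $k$ such displacements. The descendants that make these displacements in order form a branching process whose offspring numbers have mean at least $2$ and are bounded by $5^L$. The variance of its $k$th generation is thus at most $5^{2L}$ times the squared mean. By the Paley--Zygmund inequality, this generation has at least $2^{k-1}$ members with probability at least some $\varepsilon=\varepsilon(L)>0$.

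For large $n$ write $n=t+kL$ with $\delta n/4\le t\le\delta n/3$. Since $\mu_0=0$ and the population grows exponentially, with probability tending to $1$ there are at least $n$ particles at time $t$. Each is within distance $(1-2\delta/3)n\le k(L-1)$ of every site of $I_n$. A given site of $I_n$ therefore receives fewer than $2^{k-1}$ particles with conditional probability at most $(1-\varepsilon)^n$. As $2^{k-1}\ge n^2$ for large $n$, a union bound proves the claim.

\end{document}
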